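\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Int}{int}

\title{The order of growth of the Chern numbers of isolated bands\\ in lattice models and at linear band crossings}
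\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that in every even dimension $d$ the largest top Chern number of an isolated group of bands of a tight-binding Hamiltonian with $N$ orbitals and hopping range $R$ is of order $N^{d+1}R^d$.
In particular, one band of a nearest-neighbour model on the square lattice can have a Chern number of order $N^3$.
The lowest band of an $N$-fold linear band crossing can also have a charge of order $N^3$, whereas the spin representation gives $N-1$.
\end{abstract}

\section{Introduction}

Let $d=2k$ be a positive even integer and let $\T^d=\R^d/2\pi\Z^d$.
Fix positive integers $N$ and $R$, and consider a family of Hermitian $N\times N$ matrices
\begin{equation}\label{Eq_Bloch}
H(x)=\sum_{\alpha\in\Z^d,\ |\alpha|_\infty\le R}H_\alpha\, e^{i\alpha\cdot x},
\qquad H_{-\alpha}=H_\alpha^*,\quad x\in\T^d .
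\end{equation}
This is the Bloch Hamiltonian of a periodic lattice model with $N$ orbitals per cell and hopping range $R$.
Its eigenvalues $\lambda_1(x)\le\dots\le\lambda_N(x)$ are called the bands.

\begin{defn}\label{Defn_Isolated}
Let $H$ be a continuous family of Hermitian $N\times N$ matrices over a closed oriented $d$-manifold $X$.
A set $J\subset\{1,\dots,N\}$ is an \emph{isolated group of bands} if $\lambda_i(x)\ne\lambda_j(x)$ for all $x\in X$, $i\in J$ and $j\notin J$.
The corresponding eigenspaces then form a vector bundle $E_J\to X$, and the \emph{Chern number} of $J$ is
\[
\Ch(E_J):=\int_X\ch_k(E_J).
\]
\end{defn}

For $d=2$ this is the first Chern number, which gives the quantized Hall conductance of a filled group of bands~\cite{TKNN,ASS}.
For the role of the case $d=4$ see~\cite{QHZ}.
Denote by $C_d(N,R)$ the supremum of $|\Ch(E_J)|$ over all Hamiltonians~\eqref{Eq_Bloch} and all their isolated groups of bands.
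The problem addressed here is how fast $C_d(N,R)$ grows.

Let me recall what is known for $d=2$.
The Chern numbers which can be reached in two-band models by increasing the range were studied in~\cite{SP,UB}.
With short range hopping, Chern numbers growing linearly in $N$ are obtained by stacking layers~\cite{TB,YGSD}.
Another source of examples is the $N$-dimensional spin representation $(S_1,S_2,S_3)$.
The bands of $\sum y_iS_i$ over the unit sphere have the Chern numbers $N-1,N-3,\dots,1-N$, see~\cite{Berry}, and one can pull this family back by the map of degree $\pm1$ defined by $(\sin x_1,\sin x_2,1+\cos x_1+\cos x_2)$.
This gives $N-1$ for the lowest band and $q(N-q)$ for the $q$ lowest bands.
I know of no earlier example in which the growth in $N$ is faster than linear for one band or faster than quadratic for a group.

The following theorem determines the order of growth in all even dimensions.
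Explicit bounds are given in Theorem~\ref{Thm_LatticePrecise}.

\begin{thm}\label{Thm_Main}
For each even $d$ there are constants $c_d,c_d'>0$ such that
\[
c_d\,N^{d+1}R^d\ \le\ C_d(N,R)\ \le\ c_d'\,N^{d+1}R^d
\]
for all $R\ge1$ and all $N\ge 2^{k+1}d$.
For $d=2$ and $m\ge2$, there is a nearest-neighbour model with $4m$ orbitals whose lowest band is isolated and has Chern number $\pm(m^3-m)$.
\end{thm}

Notice that Definition~\ref{Defn_Isolated} asks only for a gap at each $x$, which is the condition under which the bundle $E_J$ exists.
The ranges of the bands may overlap, and I do not claim that the lower bound can be reached with a gap in the spectrum of the lattice operator as a whole.

\medskip

The same question arises for the linear model of a point where $N$ bands meet, that is, for
\begin{equation}\label{Eq_Linear}
H(x)=x_1A_1+\dots+x_{d+1}A_{d+1},\qquad x\in S^d,
\end{equation}
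with Hermitian $N\times N$ matrices $A_i$.
For $d=2$ the Chern numbers of the bands are the monopole charges of a multifold fermion~\cite{Bradlyn}; see~\cite{Arnold} for the topological background.
The charges of the threefold crossings studied in~\cite{HHZZ} are at most $2$ in absolute value, which is the value for the spin representation.
In general the spin representation is far from extremal.

\begin{thm}\label{Thm_MainLinear}
For each even $d$, the largest Chern number of an isolated group of bands of~\eqref{Eq_Linear} is of order $N^{d+1}$ as $N\to\infty$.
For $d=2$ this order is attained by the lowest band alone.
\end{thm}

The upper bounds come from a B\'ezout count, and the substance of both theorems is in the lower bounds.
These rest on the following observation.
Suppose that an extra orbital drops below the ground state $\varphi$ of some Hamiltonian inside a small ball.
If it is coupled to $\varphi$ through a component of $\varphi$, then the Chern number changes by the number of zeros of this component in the ball, counted with signs.
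One can afford a number of balls proportional to $N$.
For $d=2$ it is therefore enough to find about $N^2$ zeros of the same sign in each ball, and this turns out to be possible.
For $d>2$ one uses $d$ real components and finds about $N^d$ zeros.

\medskip

Section~\ref{Sect_Zeros} relates Chern numbers to zeros of components of eigenvectors, in both directions, over an arbitrary base.
The two theorems are deduced in Section~\ref{Sect_Main} from one statement about real symmetric matrices, Proposition~\ref{Prop_ManyZeros}, which is proved in Section~\ref{Sect_Construction}.

Several ingredients are borrowed.
The description of a Chern number by the winding of the coupling along a band inversion surface is familiar in physics, see for instance~\cite{ZZNL}.
The weakly coupled auxiliary levels of Section~\ref{Sect_Construction} act like the perturbation gadgets of~\cite{KKR}.
A grid of zeros, together with one more function which corrects their signs, is the device behind the polynomial vector fields of large index in~\cite{Khovanskii}.

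\section{Chern numbers and zeros of components of eigenvectors}\label{Sect_Zeros}

In this section $X\subset\R^\nu$ is a closed oriented submanifold of dimension $d=2k$.
A \emph{pencil on $X$} is the restriction to $X$ of an affine map from $\R^\nu$ to the Hermitian matrices of some size.

Put $\rho:=2^{k-1}$.
By~\cite{ABS} there is a real linear map $s\mapsto\gamma(s)=\sum_{\mu=1}^ds_\mu\gamma_\mu$ from $\R^d$ to the complex $\rho\times\rho$ matrices such that $\gamma(s)^*\gamma(s)=|s|^2$, and such that the bundle over $S^d$ with the clutching function $\gamma\colon S^{d-1}\to \mathrm U(\rho)$ has Chern number $\pm1$.
For $d=2$ one has $\rho=1$ and $\gamma(s)=s_1+is_2$.

Fix disjoint closed balls $B_1,\dots,B_m\subset X$.
If $s\colon B_a\to\R^d$ is continuous and has no zeros on $\partial B_a$, write $\deg(s,B_a)$ for the degree of $s/|s|\colon\partial B_a\to S^{d-1}$.

\subsection{The case of two interacting levels}

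I begin with a model that can be diagonalized by hand.
Its entries are only assumed to be continuous.

\begin{lem}\label{Lem_TwoLevels}
Let $O_a\supset B_a$ be disjoint open sets.
Let $\lambda,\ell_a\colon X\to\R$ and $s_a\colon X\to\R^d$ be continuous, with $s_a=0$ outside $O_a$.
Assume that
\begin{equation}\label{Eq_Inversion}
\ell_a>\lambda\ \text{ on } X\setminus\Int B_a,
\qquad
\ell_a<\lambda\ \text{ on } B_a\cap s_a^{-1}(0).
\end{equation}
Then the $\rho$ lowest bands of the operator
\[
(\xi,\eta_1,\dots,\eta_m)\longmapsto
\Bigl(\lambda\xi+\sum_a\gamma(s_a)\eta_a,\ \ \gamma(s_1)^*\xi+\ell_1\eta_1,\ \dots,\ \gamma(s_m)^*\xi+\ell_m\eta_m\Bigr)
\]
on $(\C^\rho)^{m+1}$ are isolated and do not exceed $\lambda$.
Their Chern number is $\pm\sum_a\deg(s_a,B_a)$.
\end{lem}

\begin{proof}
Outside $\bigcup O_a$ the operator is diagonal and its lowest eigenspace is the $\xi$-summand.
Over $O_a$, the summands $\eta_b$ with $b\ne a$ split off, with eigenvalues $\ell_b>\lambda$.
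The remaining block has the eigenvalues
\begin{equation}\label{Eq_MuPM}
\mu_\pm=\frac{\lambda+\ell_a}2\pm\sqrt{\frac{(\lambda-\ell_a)^2}4+|s_a|^2},
\end{equation}
each of multiplicity $\rho$.
By~\eqref{Eq_Inversion} we have $\mu_-<\mu_+$.
Since also $\mu_-\le\lambda$, the $\rho$ lowest bands are isolated.
Let $E$ be the corresponding bundle.

Over $O_a\setminus\Int B_a$ we have $\mu_-\le\lambda<\ell_a$, so an eigenvector is determined by $\xi$.
Hence $\xi$ trivializes $E$ over $X\setminus\bigcup\Int B_a$.
Over $B_a$ we have $\mu_-<\lambda$, because at each point either $s_a\ne0$ or $\ell_a<\lambda$.
There the eigenvectors satisfy
\[
\xi=-(\lambda-\mu_-)^{-1}\gamma(s_a)\,\eta_a ,
\]
so $\eta_a$ trivializes $E$ over $B_a$.
The transition function along $\partial B_a$ is thus homotopic to $\gamma(s_a/|s_a|)$.
Consequently $E$ is pulled back from the wedge of $m$ spheres obtained by collapsing the complement of the balls.
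The $a$-th sphere contributes $\pm\deg(s_a,B_a)$ to the Chern number, with a sign which does not depend on $a$.
\end{proof}

\subsection{The case of the ground state of a pencil}

In the next statement the functions $\lambda$ and $s_a$ are no longer entries of the matrix.
They are produced by the ground state of a pencil, so they can be far more complicated than affine functions.

\begin{proposition}\label{Prop_ZerosToChern}
Let $K$ be a real symmetric pencil on $X$ of size $n$ whose lowest eigenvalue $\lambda$ is simple everywhere, with a continuous real unit eigenvector $\varphi$.
For $a=1,\dots,m$ let $w_a\colon\R^\nu\to\R$ and $\psi_{a1},\dots,\psi_{ad}\colon\R^\nu\to\R^n$ be affine, and put
\[
s_a:=\bigl(\langle\psi_{a1},\varphi\rangle,\dots,\langle\psi_{ad},\varphi\rangle\bigr)\colon X\to\R^d .
\]
Assume that $w_a>0$ on $X\setminus\Int B_a$ and $w_a<0$ on $B_a\cap s_a^{-1}(0)$.
Then there is a pencil on $X$ of size $\rho(n+m)$ whose $\rho$ lowest bands are isolated and have Chern number $\pm\sum_a\deg(s_a,B_a)$.
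\end{proposition}

\begin{proof}
By compactness, the affine functions $\ell_a:=\Lambda w_a$ satisfy~\eqref{Eq_Inversion} if $\Lambda$ is large.
Fix such a $\Lambda$ and put $L:=\diag(\ell_1,\dots,\ell_m)$.
Choose disjoint open sets $O_a\supset B_a$ and continuous functions $\chi_a$ supported in $O_a$ with $\chi_a=1$ on $B_a$.
Define $W_0,W_1\colon\C^m\otimes\C^\rho\to\C^n\otimes\C^\rho$ by
\[
W_0(e_a\otimes\eta)=\sum_\mu\psi_{a\mu}\otimes\gamma_\mu\eta,
\qquad
W_1(e_a\otimes\eta)=\chi_a\,\varphi\otimes\gamma(s_a)\eta .
\]
For $\kappa\in[0,1]$ put $W_\kappa=(1-\kappa)W_0+\kappa W_1$ and
\[
H_{\e,\kappa}:=\begin{pmatrix}K\otimes1&\e W_\kappa\\ \e W_\kappa^*&L\otimes1\end{pmatrix}.
\]
The family $H_{\e,0}$ is a pencil.
The family $H_{\e,1}$ is the direct sum of the operator of Lemma~\ref{Lem_TwoLevels}, with $\e\chi_as_a$ in place of $s_a$, and of the restriction of $K\otimes 1$ to $\varphi^\perp\otimes\C^\rho$.
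All eigenvalues of the second summand exceed $\lambda$.
So the $\rho$ lowest bands of $H_{\e,1}$ have the required Chern number for every $\e>0$.
It remains to find an $\e>0$ such that the $\rho$ lowest bands of $H_{\e,\kappa}$ are isolated for all $\kappa$.

The set $G_a=\{\ell_a=\lambda\}$ is a compact subset of $\Int B_a$ on which $s_a$ has no zeros.
Choose a compact neighbourhood $U_a\subset B_a$ of $G_a$ and $g>0$ with the following property.
On $U_a$ we have $|s_a|\ge g$, and all eigenvalues of $K\oplus L$ other than $\lambda$ and $\ell_a$ are at least $\beta+2g$, where $\beta:=\max\{\lambda,\ell_a\}$.
On the compact set $X\setminus\bigcup\Int U_a$ the lowest eigenvalue of $K\oplus L$ is simple, so there the gap persists for all small $\e$, uniformly in $\kappa$.

Now let $x\in U_a$, and let $b$ be an upper bound for all $\|W_\kappa\|$.
Denote by $\Pi$ the subspace $\operatorname{span}(\varphi,e_a)\otimes\C^\rho$.
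For every $\kappa$, the compression of $H_{\e,\kappa}$ to $\Pi$ is
\[
M=\begin{pmatrix}\lambda&\e\gamma(s_a)\\ \e\gamma(s_a)^*&\ell_a\end{pmatrix}.
\]
Its eigenvalues $\mu_\pm$ are given by~\eqref{Eq_MuPM} with $\e s_a$ in place of $s_a$.
In particular, $\mu_+-\mu_-\ge2\e g$ and $\mu_+\le\beta+\e b$.
For $z=z'+z''$ with $z'\in\Pi$ and $z''\perp\Pi$ we have
\begin{align*}
\langle H_{\e,\kappa}z,z\rangle
&\ge\langle Mz',z'\rangle+(\beta+2g-\e b)|z''|^2-2\e b|z'||z''|\\
&\ge\langle Mz',z'\rangle-\frac{\e^2b^2}{g}|z'|^2+(\beta+g-\e b)|z''|^2 .
\end{align*}
If $2\e b\le g$, the last coefficient is at least $\mu_+$.
The min-max principle then gives $\lambda_{\rho+1}(H_{\e,\kappa})\ge\mu_+-\e^2b^2/g$, and it also gives $\lambda_\rho(H_{\e,\kappa})\le\mu_-$.
The gap is therefore at least $2\e g-\e^2b^2/g$, which is positive for small $\e>0$.
\end{proof}

\begin{example}
Let $X=S^2$, $n=1$ and $K=0$.
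Take for the $B_a$ small round caps, and for $s_a$ the linear coordinates on the plane tangent to the sphere at the centre of $B_a$.
Each cap contributes one, and we obtain a pencil of size $N=m+1$ whose lowest band has Chern number $\pm(N-1)$.
Any improvement has to come from a non-constant ground state $\varphi$.
\end{example}

\subsection{An upper bound for the Chern number}

Assume now that $X$ is the set of real points of a smooth affine variety $X_\C\subset\C^\nu$ defined over $\R$, of dimension $d$ and degree $\delta$.
I use B\'ezout's theorem in the following form~\cite[\S12.2]{Fulton}.
On a projective variety of dimension $p$, the number of isolated common zeros of sections of $p$ globally generated line bundles is at most the intersection number of these bundles.

\begin{proposition}\label{Prop_Upper}
For any isolated group of bands $J$ of a pencil $H$ of size $N$ on $X$,
\[
|\Ch(E_J)|\le\frac{\delta}{k!}\binom N{k+1}\binom{N-1}k .
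\]
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the tautological line bundle over $X\times\PP(\C^N)$.
For a linear map $\Psi\colon\C^N\to\C^k$ consider the section
\[
\sigma(x,[\varphi])=\bigl(H(x)\varphi \bmod\varphi,\ \Psi\varphi\bigr)
\quad\text{of}\quad
\Hom(\mathcal L,\C^N/\mathcal L)\oplus(\mathcal L^*)^{k}.
\]
The real rank of this bundle equals the dimension of the base.
By varying $\Psi$ and adding a constant Hermitian matrix to $H$ one can move the value of $\sigma$ at any point in any direction.
By Sard's theorem we may thus assume that all zeros of $\sigma$ are non-degenerate and that $\Psi$ has maximal rank.
A small change of $H$ does not affect $\Ch(E_J)$.

Put $E=E_J$, and let $r$ be its rank.
Over $\PP(E)$ the section $\sigma$ takes values in $\Hom(\mathcal L,E/\mathcal L)\oplus(\mathcal L^*)^k$, and its zeros are again non-degenerate.
Let $y_1,\dots,y_r$ be the Chern roots of $E$ and $h=c_1(\mathcal L^*)$.
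The Euler class of the last bundle is $h^k\sum_j\prod_{i\ne j}(h+y_i)$.
Integration over the fibres of $\PP(E)$ sends a polynomial $p(h)$ to $\sum_jp(-y_j)\big/\prod_{i\ne j}(y_i-y_j)$.
It therefore sends the Euler class to $\sum_j(-y_j)^k=(-1)^kk!\ch_k(E)$.
Hence $k!\,|\Ch(E)|$ is at most the number of zeros of $\sigma$.

It remains to count the zeros.
If $N\le k$ there are none, so assume that $V=\ker\Psi$ has dimension $N-k>0$.
After a unitary change of basis, $\varphi_1\ne0$ at each zero.
Consider the system
\begin{equation}\label{Eq_Complexified}
(H(x)-\lambda)\varphi=0,\qquad (H(x)^{T}-\lambda)\chi=0
\end{equation}
for $(x,\lambda,[\varphi],[\chi])\in X_\C\times\C\times\PP(V)\times\PP(\overline V)$.
It is invariant under the involution $(x,\lambda,\varphi,\chi)\mapsto(\bar x,\bar\lambda,\bar\chi,\bar\varphi)$, and each zero of $\sigma$ gives a solution with real $x,\lambda$ and $\chi=\bar\varphi$.

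Such a solution is isolated.
Indeed, normalize $\varphi_1=\chi_1=1$.
The kernel of the linearization of~\eqref{Eq_Complexified} is spanned by its vectors fixed by the involution.
Such a vector satisfies
\[
\dot H\varphi+(H-\lambda)\dot\varphi=\dot\lambda\varphi,\qquad\Psi\dot\varphi=0,\qquad\dot\varphi_1=0
\]
with real $\dot x$.
Thus $(\dot x,\dot\varphi)$ lies in the kernel of $d\sigma$.
So $\dot x=0$ and $\dot\varphi=0$, and then $\dot\lambda=0$.

Since $\chi^T(H-\lambda)\varphi=\varphi^T(H^T-\lambda)\chi$ identically, the first component of the second equation in~\eqref{Eq_Complexified} follows from the other equations wherever $\varphi_1\ne0$.
Our solutions remain isolated when it is dropped.
We are left with $2N-1$ equations on the variety $Y\times\PP(V)\times\PP(\overline V)$ of dimension $2N-1$, where $Y\subset\PP^{\nu+1}$ is the closure of $X_\C\times\C$.
Let $\zeta,\zeta',\zeta''$ be the hyperplane classes of the three factors, so that $\int_Y\zeta^{2k+1}=\delta$.
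The number of isolated solutions is at most
\[
\int(\zeta+\zeta')^N(\zeta+\zeta'')^{N-1}=\delta\binom N{k+1}\binom{N-1}k .\qedhere
\]
\end{proof}

\section{The Chern numbers of lattice models and of linear band crossings}\label{Sect_Main}

The ground state to which Proposition~\ref{Prop_ZerosToChern} will be applied depends on $d-1$ variables only.
Its properties are collected in the next statement, whose proof occupies Section~\ref{Sect_Construction}.

\begin{proposition}\label{Prop_ManyZeros}
For each $m\ge2$ there is $r_0\in(0,1]$ such that the following holds for every $r'\in(0,r_0)$.
There exist a real symmetric matrix $K(t)$ of size $(2d-1)m$, depending affinely on $t\in[-1,1]^{d-1}$, and real vectors $v_1,\dots,v_d$ with these properties:
\begin{enumerate}
\item[(i)] The lowest eigenvalue of $K(t)$ is simple for all $t$, with a smooth real unit eigenvector $\varphi(t)$.
\item[(ii)] The map $f=(\langle v_1,\varphi\rangle,\dots,\langle v_{d-1},\varphi\rangle)$ has exactly $(m^2-1)(m-1)^{d-2}$ zeros in the ball $|t|\le r_0$, and they all satisfy $|t|<r'$.
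\item[(iii)] At each of these zeros, $\langle v_d,\varphi\rangle\cdot\det Df>0$.
\end{enumerate}
\end{proposition}

Denote
\[
Z_m:=m\,(m^2-1)(m-1)^{d-2}.
\]

\begin{lem}\label{Lem_Lower}
Let $X$ be either the unit sphere in $\R^{d+1}$ or the torus $\T^d$, embedded in $\R^{2d}$ by the functions $\cos x_i$ and $\sin x_i$.
For each $m\ge2$ there is a pencil on $X$ of size $2^kdm$ whose $\rho$ lowest bands are isolated and have Chern number $\pm Z_m$.
\end{lem}

\begin{proof}
Choose distinct $\theta_1,\dots,\theta_m\in\R/2\pi\Z$.
For $1\le i\le d-1$ and $1\le a\le m$, put on the torus
\begin{gather*}
t_i=\sin x_i,\qquad p_a=(0,\dots,0,\theta_a),\qquad u_a=\pm\sin(x_d-\theta_a),\\
\tilde w_a=d-\cos x_1-\dots-\cos x_{d-1}-\cos(x_d-\theta_a),
\end{gather*}
and on the sphere
\begin{gather*}
t_i=x_i,\qquad p_a=(0,\dots,0,\cos\theta_a,\sin\theta_a),\\
u_a=\pm(x_{d+1}\cos\theta_a-x_d\sin\theta_a),\qquad \tilde w_a=1-\langle x,p_a\rangle .
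\end{gather*}
In both cases $t_i$, $u_a$ and $\tilde w_a$ are affine functions on the ambient space, and $|t_i|\le1$ on $X$.
The function $\tilde w_a$ is non-negative on $X$ and vanishes only at $p_a$.
The signs are chosen so that $(t,u_a)$ is a positively oriented chart centred at $p_a$.

Let $r_0$ be as in Proposition~\ref{Prop_ManyZeros}.
Choose $r\le r_0$ so small that the closed balls $B_a$ of radius $r$ in these charts are defined and disjoint.
Choose $c>0$ such that $w_a:=\tilde w_a-c$ is positive on $X\setminus\Int B_a$ for every $a$.
Finally, choose $r'<r$ such that $w_a<0$ at all points of $B_a$ with $u_a=0$ and $|t|<r'$.

Let $K,v_1,\dots,v_d$ be supplied by Proposition~\ref{Prop_ManyZeros} for this $r'$, and regard $K$ as a pencil on $X$.
Put $\psi_{a\mu}=v_\mu$ for $\mu<d$ and $\psi_{ad}=u_av_d$.
Then
\[
s_a=\bigl(f(t),\ u_a\langle v_d,\varphi(t)\rangle\bigr).
\]
By (iii), the zeros of $s_a$ in $B_a$ are exactly the points with $f(t)=0$ and $u_a=0$.
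By (ii), there are $Z_m/m$ of them and $w_a$ is negative at each.
The Jacobian determinant of $s_a$ at such a point is $\langle v_d,\varphi\rangle\det Df>0$.
Hence $\deg(s_a,B_a)=Z_m/m$.
Proposition~\ref{Prop_ZerosToChern} now gives the required pencil, whose size is $\rho\cdot2dm=2^kdm$.
\end{proof}

Theorem~\ref{Thm_Main} is contained in Lemma~\ref{Lem_Lower} and the following result.

\begin{thm}\label{Thm_LatticePrecise}
If $m=\lfloor N/(2^kd)\rfloor\ge2$, then for all $R\ge1$
\[
Z_m\,R^d\ \le\ C_d(N,R)\ \le\ \frac{d!\,(2R)^d}{k!}\binom N{k+1}\binom{N-1}k .
\]
In particular, with $m=\lfloor N/4\rfloor$,
\[
(m^3-m)R^2\le C_2(N,R)\le4N(N-1)^2R^2 .
\]
\end{thm}

\begin{proof}
A pencil on $\T^d\subset\R^{2d}$ is a nearest-neighbour Hamiltonian.
Take the one from Lemma~\ref{Lem_Lower} and add constant levels above its spectrum until the size is $N$.
The substitution $x\mapsto Rx$ turns it into a Hamiltonian of range $R$ and multiplies the Chern number by $R^d$.

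For the upper bound, embed $\T^d$ by the real and imaginary parts of all $e^{i\alpha\cdot x}$ with $|\alpha|_\infty\le R$.
Then~\eqref{Eq_Bloch} is a pencil.
Up to a linear change of coordinates, the complexification of the torus is $(\C^*)^d$ embedded by the monomials $z^\alpha$.
By Kouchnirenko's theorem~\cite{Kouchnirenko} its degree is $d!$ times the volume of $[-R,R]^d$.
Now apply Proposition~\ref{Prop_Upper}.
\end{proof}

\begin{remark}
For $d=2$ any prescribed band $j$ can be made isolated with a Chern number of order $N^3R^2$.
If $j\le(N+1)/2$, take the above model with $N-j+1$ orbitals and add $j-1$ constant levels below its spectrum.
The remaining values of $j$ are obtained by changing the sign of $H$.
\end{remark}

To obtain Theorem~\ref{Thm_MainLinear} one has to remove the constant term from the pencil on the sphere.
This costs only a bounded factor in the size.

\begin{thm}\label{Thm_LinearPrecise}
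Every isolated group of bands of~\eqref{Eq_Linear} satisfies
\[
|\Ch(E_J)|\le\frac2{k!}\binom N{k+1}\binom{N-1}k .
\]
If $m=\lfloor N/(4^kd)\rfloor\ge2$, there is a family~\eqref{Eq_Linear} of size $N$ whose $\rho^2$ lowest bands are isolated and have Chern number at least $\rho(Z_m-1)$ in absolute value.
\end{thm}

\begin{proof}
The first claim is Proposition~\ref{Prop_Upper} for the quadric $\sum x_i^2=1$.

Let $H(x)=A_0+A(x)$, with $A$ linear, be the pencil on $S^d$ from Lemma~\ref{Lem_Lower}, and let $E$ be the bundle of its $\rho$ lowest bands.
By~\cite{ABS} there is a linear family $\Gamma(x)$ of Hermitian matrices of size $2\rho$, where $x\in\R^{d+1}$, such that $\Gamma(x)^2=|x|^2$.
Its eigenbundles $S^\pm\to S^d$ have rank $\rho$ and Chern number $\pm1$.
The family
\[
\widetilde H(x):=\Gamma(x)\otimes(\Lambda-A_0)+1\otimes A(x)
\]
is linear in $x$ and has size $4^kdm$.
Over the unit sphere it acts as $1\otimes(H(x)-\Lambda)$ on the summand defined by $S^-$, and as $1\otimes(\Lambda-A_0+A(x))$ on the one defined by $S^+$.
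For large $\Lambda$ its $\rho^2$ lowest bands are therefore negative and isolated, and they form the bundle $S^-\otimes E$.
The sphere has no cohomology in degrees $1,\dots,d-1$, so
\[
\Ch(S^-\otimes E)=\rho\Ch(E)+\rho\Ch(S^-)=\rho\,(\pm Z_m\pm1).
\]
Adding zero rows and columns brings the size to $N$ without affecting these bands.
\end{proof}

For $d=2$ this is an $N$-fold crossing whose lowest band has a charge of at least $m^3-m-1$ in absolute value, where $m=\lfloor N/8\rfloor$.

\section{A construction of ground states with many zeros}\label{Sect_Construction}

\begin{proof}[\textbf{Proof of Proposition~\ref{Prop_ManyZeros}}]
Put $c_j:=4+j$ for $j=1,\dots,m$.
I first write down functions with the required zeros and then approximate them by components of a ground state.

\begin{step}\label{Step_Space}
There is a real symmetric matrix $K_0(t_1)$ of size $m$, affine in $t_1\in[-1,1]$, with the following properties.
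Its lowest eigenvalue $\lambda_0$ is simple and less than $3$, and it has a unit eigenvector $\varphi^0$ with positive entries.
The space
\[
\cV:=\operatorname{span}_\R\Bigl\{\frac{\varphi^0_i}{c_j-\lambda_0}\ \Big|\ 1\le i,j\le m\Bigr\}
\]
has dimension $m^2$.
Moreover, there is $r_0\in(0,1]$ such that each non-zero element of $\cV$ has at most $m^2-1$ zeros in $[-r_0,r_0]$, counted with multiplicity.
\end{step}

Let $\one=(1,\dots,1)^T\in\R^m$.
For $\eta>0$ and $\tau\ge-1$ consider the matrix
\[
\diag\bigl(i^2-2i\tau\bigr)_{i=1}^m-\eta\,\one\one^T .
\]
By the Perron--Frobenius theorem its lowest eigenvalue $\lambda_0(\tau)$ is simple and has a positive unit eigenvector $\varphi^0(\tau)$.
Both are real analytic in $\tau$.
Testing against the first basis vector gives $\lambda_0<1-2\tau\le3$.

For each $p\in\{1,\dots,m\}$ choose $m$ distinct points $\tau_{pl}\in(p-\frac12,p+\frac12)$.
Since $i^2-2i\tau=(\tau-i)^2-\tau^2$, the smallest diagonal entry at $\tau_{pl}$ is the $p$-th one.
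Hence, as $\eta\to0$,
\[
\varphi^0(\tau_{pl})\to e_p,\qquad\lambda_0(\tau_{pl})\to p^2-2p\tau_{pl}.
\]
The $m^2\times m^2$ matrix of the values of the functions $\varphi_i^0/(c_j-\lambda_0)$ at the points $\tau_{pl}$ thus tends to a block diagonal matrix.
Its blocks
\[
\Bigl(\frac1{c_j-p^2+2p\tau_{pl}}\Bigr)_{j,l}
\]
are Cauchy matrices, so they are invertible.
Fix $\eta$ so small that the $m^2$ functions are linearly independent on $(0,m+1)$.

As they are analytic, their Wronskian is non-zero at some $\tau_0\in(0,m+1)$.
Substitute $\tau=\tau_0+t_1$.
Suppose that no $r_0$ has the required property.
Then there is a sequence of elements of $\cV$ of unit norm, each with at least $m^2$ zeros in an interval shrinking to $0$.
By Rolle's theorem, a subsequential limit is a non-zero element of $\cV$ whose derivatives of orders $0,\dots,m^2-1$ vanish at $0$.
This contradicts the choice of $\tau_0$.

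\begin{step}\label{Step_Model}
I define functions $F_1,\dots,F_d$ on the cube $[-1,1]^{d-1}$ which have properties (ii) and (iii) in place of $\langle v_1,\varphi\rangle,\dots,\langle v_d,\varphi\rangle$.
\end{step}

Let $r''\in(0,r_0)$ be small, and choose $m^2-1$ distinct points in $(-r'',r'')$.
Some non-zero $F_1\in\cV$ vanishes at all of them.
By Step~\ref{Step_Space} these zeros are simple, and $F_1$ has no other zeros in $[-r_0,r_0]$.
By the same step, evaluation at any $m^2$ points of this interval is an isomorphism $\cV\to\R^{m^2}$.
So there is $G\in\cV$ with $G=F_1'$ at all these zeros.

Let $P$ be a real polynomial of degree $m-1$ whose roots are real, simple, and within distance $r''$ of $-\lambda_0(0)$.
Put $Q(y)=\prod_j(c_j+y)$ and $y_i:=t_i-\lambda_0(t_1)$ for $2\le i\le d-1$.
On the cube we have $c_j+y_i>0$, so $Q(y_i)>0$.
Define
\[
F_i:=\varphi_1^0(t_1)\,\frac{P(y_i)}{Q(y_i)}\quad(2\le i\le d-1),
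\qquad
F_d:=G(t_1)\prod_{i=2}^{d-1}\frac{P'(y_i)}{Q(y_i)} .
\]
For $d=2$ this simply means $F_2=G$.

A point with $|t|\le r_0$ is a zero of $F=(F_1,\dots,F_{d-1})$ if and only if $t_1$ is one of the chosen points and each $y_i$ is a root of $P$.
If $r''$ is small enough, all $(m^2-1)(m-1)^{d-2}$ solutions of these conditions satisfy $|t|<r'$.
The matrix $DF$ is triangular, and at a zero of $F$ we obtain
\[
F_d\cdot\det DF=F_1'(t_1)^2\prod_{i=2}^{d-1}\varphi^0_1(t_1)\Bigl(\frac{P'(y_i)}{Q(y_i)}\Bigr)^2>0 .
\]

\begin{step}
The functions $F_1,\dots,F_d$ are $C^1$-limits of components of ground states of affine families of size $(2d-1)m$ satisfying (i).
\end{step}

Consider a rooted tree with the root $0$ and further vertices $1,\dots,d-1$ and $1',\dots,(d-1)'$.
The parent of each of $1,\dots,d-1$ and of $1'$ is the root.
For $i\ge2$ the parent of $i'$ is $(i-1)'$.
Attach a copy of $\R^m$ to each vertex.
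On the copy at the root put the matrix $K_0(t_1)$, and on the other copies put
\[
D_1=D_{1'}=\diag(c_j),\qquad D_i=D_{i'}=\diag(c_j+t_i)\quad(2\le i\le d-1).
\]
All eigenvalues of these diagonal matrices are at least $4$, so they exceed $\lambda_0$.

To each vertex $B\ne0$ assign a constant real $m\times m$ matrix $V_B$, regarded as a map from the copy at the parent $\hat B$ to the copy at $B$.
Starting from $\varphi^0$, define recursively
\[
\varphi^B:=(D_B-\lambda_0)^{-1}V_B\,\varphi^{\hat B}.
\]
The matrices $V_B$ are chosen as follows.
For $B=1$ and $B=1'$ we have
\[
\langle\one,\varphi^B\rangle=\sum_{i,j}(V_B)_{ji}\,\frac{\varphi^0_i}{c_j-\lambda_0},
\]
which can be any element of $\cV$.
Choose it to be $F_1$ for $B=1$ and $G$ for $B=1'$.
Next, by partial fractions there are $\mathbf a,\mathbf b\in\R^m$ such that
\[
\frac{P(y)}{Q(y)}=\sum_j\frac{\mathbf a_j}{c_j+y},\qquad
\frac{P'(y)}{Q(y)}=\sum_j\frac{\mathbf b_j}{c_j+y}.
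\]
For $i\ge2$ put $V_i=\mathbf a\,e_1^T$ and $V_{i'}=\mathbf b\,\one^T$.
Then
\[
\langle\one,\varphi^i\rangle=F_i,\qquad
\langle\one,\varphi^{i'}\rangle=\frac{P'(y_i)}{Q(y_i)}\,\langle\one,\varphi^{(i-1)'}\rangle ,
\]
and hence $\langle\one,\varphi^{(d-1)'}\rangle=F_d$.

Now let
\[
K_\e(t):=K_0(t_1)\oplus\bigoplus_{B\ne0}D_B+\e\sum_{B\ne0}\bigl(V_B+V_B^T\bigr).
\]
This is a real symmetric matrix of size $(2d-1)m$, affine in $t$.
For small $\e$ its lowest eigenvalue $\lambda_\e$ is simple on the whole cube.
The eigenvalue, and the unit eigenvector $\varphi_\e$ which equals $\varphi^0$ at $\e=0$, are analytic in $(\e,t)$.
The component of the eigenvalue equation at a vertex $B\ne0$ reads
\begin{equation}\label{Eq_Tree}
(D_B-\lambda_\e)\,\varphi_{\e,B}=-\e\,V_B\,\varphi_{\e,\hat B}-\e\,V_{B^+}^T\,\varphi_{\e,B^+},
\end{equation}
where $B^+$ is the child of $B$, and the last term is absent if $B$ has no child.
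Induction on $j$ in~\eqref{Eq_Tree} shows that the components at all vertices at distance at least $j$ from the root are $O(\e^j)$.
If $B$ is at distance $j$, the last term of~\eqref{Eq_Tree} is therefore $O(\e^{j+2})$.
Since $\lambda_\e=\lambda_0+O(\e)$, a second induction gives
\[
\varphi_{\e,B}=(-\e)^j\varphi^B+O(\e^{j+1}).
\]
By analyticity this holds in $C^1$ on the cube.

For $i\le d-1$ let $v_i$ be the vector $(-\e)^{-1}\one$ placed at the vertex $i$.
Let $v_d$ be the vector $(-\e)^{1-d}\one$ placed at the vertex $(d-1)'$.
Then $\langle v_\mu,\varphi_\e\rangle\to F_\mu$ in $C^1$ as $\e\to0$, for $\mu=1,\dots,d$.

\medskip

By Step~\ref{Step_Model} the zeros of $F$ in the ball $|t|\le r_0$ are non-degenerate and lie in $|t|<r'$.
Properties (ii) and (iii) are therefore preserved by $C^1$-small perturbations, and $K=K_\e$ is as required for small $\e>0$.
\end{proof}

\section{Concluding remarks}

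The exponent $d+1$ is the sum of three contributions.
There are $m$ balls.
Along the variable $t_1$ there are about $m^2$ zeros, because the ground state passes through $m$ levels and each of them has its own couplings to $m$ auxiliary levels.
Each of the other $d-2$ variables $t_i$ contributes a further factor of about $m$.

The gaps in these examples are very small, since the construction involves several nested small parameters, and I have not estimated them.
Moreover, the bands $\rho$ and $\rho+1$ come close to each other along the sets $\{\ell_a=\lambda\}$, on which $\lambda$ need not be constant.
This is why the argument does not produce a gap in the total spectrum.

The constants are not determined either.
For $d=2$, Theorem~\ref{Thm_LatticePrecise} shows that all limit points of $C_2(N,R)/(N^3R^2)$ as $N\to\infty$ lie between $1/64$ and $4$.
The upper bound disregards the signs of the zeros and counts the zeros of all bands together, so I do not expect it to be sharp.

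\begin{question}
Does $C_d(N,R)/(N^{d+1}R^d)$ converge as $N,R\to\infty$, and if so, what is the limit?
\end{question}

\end{document}
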